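# UCB in Self-Play Does Not Solve Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree search in simultaneous-move games commonly gives each player its own copy of the UCB bandit algorithm. The known counterexample to this method has deterministic payoffs, and randomization is the usual remedy. We show that neither random tie-breaking nor payoff noise restores convergence. In every $2\times2$ zero-sum game without a pure saddle point, and for smooth noise of any size, the average payoff converges to the value with probability zero. In games of arbitrary size with Gaussian or win–lose payoffs, it converges to the value almost surely if and only if there is a pure saddle point. Without one, the average payoff can remain forever near any level between the pure maxmin and the pure minmax, while play fails to converge to the set of equilibria.

**Keywords:** Learning in Games, Bandits, Monte Carlo Tree Search

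**JEL Classification Codes:** C72, C73, D83

## 1 Introduction

The Upper Confidence Bound (UCB) algorithm of Auer, Cesa-Bianchi and Fischer (2002) is the selection rule inside UCT, the standard form of Monte Carlo tree search (Kocsis and Szepesvári, 2006). When two players move simultaneously, the usual implementation runs one copy of UCB for each of them. Each copy records only its own actions and payoffs. The average payoff is used as an estimate of the value, and the action frequencies as an estimate of an equilibrium. This method is called *decoupled UCT*.

Shafiei, Sturtevant and Schaeffer (2009) showed that it can miss the equilibrium of a rock–paper–scissors game with deterministic payoffs. That failure has been attributed to two deterministic learners moving in lockstep, and random tie-breaking is recommended against it. Payoffs generated by random rollouts also break the lockstep. To our knowledge, it has remained open whether UCB self-play converges in the presence of such randomness, even in $2\times2$ games.

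We answer this question in the negative, for all exploration constants and from the usual empty initial state.

We first study $2\times2$ games without a pure saddle point. Under smooth noise, convergence of the average payoff to the value has probability zero. So does convergence of the frequencies to equilibrium, unless both equilibrium strategies are uniform.

We then turn to games of any size, under noise with wide enough support. The average payoff converges to the value almost surely exactly when a pure saddle point exists. In every other game there is a positive probability of perpetual cycling, and the cycle can be placed near any payoff between the two pure security levels. As an application, we show that decoupled UCT can settle on a strictly wrong move higher in the tree.

### 1.1 Intuition

UCB plays the action with the highest index. It abandons an action when that index falls below another one, and the abandoned index then barely moves. The maximizer's second-highest index is therefore a *floor* that falls slightly at each switch and hardly ever rises. The minimizer has a corresponding *ceiling*.

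The maximizer changes action only when the average payoff is near the floor, and the minimizer only when it is near the ceiling. Both levels are set by early experience. If the floor lies below the ceiling, the players take turns pushing the average from one to the other. Each turn lasts a fixed fraction of the elapsed time, so switches are too rare to move either level much. Section 4 makes this precise.

The floor and the ceiling may instead approach a common limit. In Section 3 we show that their movement is then governed by the small overshoots that occur at switches. Overshoots have no tendency to correct an error in the common level, so the limit misses any prescribed number almost surely.

### 1.2 Literature Review

The closest work is the counterexample of Shafiei et al. (2009). Bošanský et al. (2016) examine it further and find experimentally that randomizing among tied or nearly tied actions helps. Mahlau, Schubert and Rosenhahn (2024, Appendix C) also propose random tie-breaking as a remedy. Our results require no symmetry or determinism, and they identify all matrix games in which the value estimate is inconsistent.

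Existing convergence guarantees concern other algorithms. Lisý et al. (2013) and Kovařík and Lisý (2020) study tree search with no-regret selection rules. O'Donoghue, Lattimore and Osband (2021) and Ito et al. (2026) analyze versions of UCB that observe both actions and estimate the whole matrix.

Correlation between independent learners has been studied in pricing games and the Prisoner's Dilemma. Hansen, Misra and Pai (2021) and Douglas, Provost and Sundararajan (2026) do so for UCB. For Q-learning, Banchio and Mantegazza (2022) trace it to persistent estimates of unplayed actions. They describe play by a separate mean motion for each greedy action pair, with time shares that balance where estimates tie. We use a description of this kind in Section 3.

Several other ingredients are classical. The floor resembles the prevailing charge of Weber (1992). Cycles of geometrically growing length appear in Shapley's (1964) non-zero-sum example for fictitious play. Our proof of Theorem 1 uses the oscillating random walk of Kemperman (1974), and it ends with a version of Le Cam's (1953) argument against superefficiency.

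## 2 Model

### 2.1 Bandit Algorithms in Zero-Sum Games

Two players, Row and Column, repeatedly play a game with an $m\times n$ matrix $A=(a_{ij})$, where $m,n\ge2$. Row maximizes and Column minimizes. The $k$-th play of cell $(i,j)$ pays Row the amount $Z_{ij}(k)$. These payoffs are independent, and within each cell they are identically distributed with mean $a_{ij}$. We maintain the following assumption, which holds for bounded and for Gaussian payoffs.

**Assumption A1.** There is $\sigma>0$ such that $\mathbb E e^{\theta(Z_{ij}-a_{ij})}\le e^{\sigma^2\theta^2/2}$ for all $i,j$ and all real $\theta$.

Let $R_t$ be the payoff in round $t$, and let $\bar R_t=(R_1+\dots+R_t)/t$. After $t$ rounds, row $i$ has been played $N_i(t)$ times with total payoff $S_i(t)$. Define $N'_j(t)$ and $S'_j(t)$ likewise for column $j$. Given constants $c,c'>0$, the *indices* are

$$
U_i(t)=\frac{S_i(t)}{N_i(t)}+c\sqrt{\frac{\log t}{N_i(t)}},\qquad
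L_j(t)=\frac{S'_j(t)}{N'_j(t)}-c'\sqrt{\frac{\log t}{N'_j(t)}}.
$$

Untried actions have $U_i=+\infty$ and $L_j=-\infty$. In round $t+1$, Row plays a maximizer of $U_i(t)$ and Column plays a minimizer of $L_j(t)$. We call these actions the *leaders* at time $t$. Ties are broken by any rule that depends on past actions and on a random seed independent of the payoffs.

### 2.2 Convergence

Let $v$ be the value of $A$ in mixed strategies. The pure security levels are

$$
v_-=\max_i\min_j a_{ij},\qquad v_+=\min_j\max_i a_{ij}.
$$

The game has a pure saddle point exactly when $v_-=v_+$. Write $p_t=N(t)/t$ and $q_t=N'(t)/t$ for the empirical frequencies. They approach the set of Nash equilibria if and only if

$$
\operatorname{Gap}(t)=\max_i(Aq_t)_i-\min_j(p_t^\top A)_j
$$

tends to zero. The standard optimism argument gives the following guarantee.

**Proposition 1.** *Almost surely, $v_-\le\liminf\bar R_t\le\limsup\bar R_t\le v_+$.*

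Proofs omitted from the text are in the appendices.

## 3 UCB in $2\times2$ Games

In a $2\times2$ game without a pure saddle point, we can label the actions so that

$$
v_-=\max(a_{12},a_{21})<v<\min(a_{11},a_{22})=v_+.
$$

The equilibrium $(p^*,q^*)$ is unique and completely mixed.

### 3.1 Theoretical Results

We first describe play on the event that the average payoff converges.

**Proposition 2.** *Let $x\in(v_-,v_+)$. Almost surely on the event $\{\bar R_t\to x\}$, the frequency of cell $(i,j)$ converges to*

$$
\mu_{ij}(x)=\frac{|a_{ij}-x|^{-1}}{\sum_{k,l}|a_{kl}-x|^{-1}}.
$$

The main result of this section requires smooth noise.

**Assumption A2.** Each $Z_{ij}$ has an absolutely continuous density $\varphi_{ij}$ on $\mathbb R$ with finite Fisher information $\int(\varphi_{ij}')^2/\varphi_{ij}$.

Such densities are bounded. Examples are Gaussian densities of any variance and squared-cosine densities on arbitrarily short intervals.

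**Theorem 1.** *Consider a $2\times2$ game without a pure saddle point, and assume A2. Then $\mathbb P(\bar R_t\to x)=0$ for every $x\in(v_-,v_+)$. In particular, $\mathbb P(\bar R_t\to v)=0$.*

**Corollary 1.** *Under the same assumptions, if $p^*$ and $q^*$ are not both equal to $(\frac12,\frac12)$, then $\mathbb P(\operatorname{Gap}(t)\to0)=0$.*

### 3.2 Sketch of the Proofs

Suppose that $\bar R_t\to x$. The floor $f_t=\min_iU_i(t)$ and the ceiling $g_t=\max_jL_j(t)$ then converge to $x$. Play rotates through the four cells in long runs. Each rotation lowers the floor by about $\alpha/t$ on average and raises the ceiling by about $\alpha'/t$, where $\alpha,\alpha'>0$ are constants given by renewal theory.

These movements cancel in the weighted average

$$
V_t=\frac{\alpha'f_t+\alpha g_t}{\alpha+\alpha'},
$$

and we obtain $V_t-x=o(t^{-1/2})$. This is too accurate. Adding $t^{-1/2}$ to the first $t$ payoffs changes no decision and raises $V_t$ by $t^{-1/2}$. Yet no test based on $t$ observations can reliably detect that shift. The two facts are compatible only if the event $\{\bar R_t\to x\}$ is null.

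### 3.3 Interpretation

Under $\mu(x)$, each action earns $x$ on average in the rounds when it is played. Both players therefore appear indifferent, whatever $x$ is. Such distributions are dependency equilibria in the sense of Spohn (2003). Only $\mu(v)$ is a product distribution, but a player who sees only its own actions and payoffs has no index that measures the correlation.

## 4 General Games

We now allow any $m$ and $n$ and drop A2. We assume instead that every cell can produce both a good and a bad outcome.

**Assumption A3.** For every cell, $\mathbb P(Z_{ij}\le v_-)>0$ and $\mathbb P(Z_{ij}\ge v_+)>0$.

This holds for Gaussian payoffs, and for win–lose (Bernoulli) payoffs with all $a_{ij}\in(0,1)$.

**Theorem 2.** *Assume A3. Let $v_-<f<g<v_+$, and suppose that $[f,g]$ contains no entry of $A$. For every $\eta>0$, the following hold together with positive probability:*

$$
|\liminf\bar R_t-f|\le\eta,\qquad|\limsup\bar R_t-g|\le\eta,\qquad\limsup\operatorname{Gap}(t)>0.
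$$

The proof first finds a history that puts the floor near $f$ and the ceiling near $g$. Play then splits into phases, in each of which one player keeps a fixed action. The difficulty is that the indices of rarely played actions rise with $\log t$, and these increases are not summable. We bound the movement of the floor and ceiling using only the action that ends each phase in the lead. The resulting errors are summable.

Every nonempty open subinterval of $(v_-,v_+)$ contains an admissible $[f,g]$. Combining Theorem 2 with Proposition 1 therefore gives a characterization.

**Corollary 2.** *Under A3, the following are equivalent:*

1. *$A$ has a pure saddle point.*
2. *$\bar R_t\to v$ almost surely.*
3. *$\bar R_t$ converges almost surely.*

*If these fail, then for every nonempty open interval $J\subset(v_-,v_+)$ there is a positive probability that $\bar R_t\in J$ for all large $t$ and that $\operatorname{Gap}(t)\not\to0$.*

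In particular, under A3 the bounds in Proposition 1 are sharp in every game.

## 5 Application: Tree Search

Consider a tree whose root belongs to Row. Row can take a sure payoff $z$ or enter a win–lose matrix game $A$ with all $a_{ij}\in(0,1)$. Entering is optimal if $z<v$, and the sure payoff is optimal if $z>v$. Run decoupled UCT on the fully expanded tree, with each node using its own visit count as its clock.

**Proposition 3.** *If $z\in(v_-,v_+)$ and $z\ne v$, then with positive probability the frequency of the wrong move at the root converges to one.*

*Proof.* Payoffs are bounded and the bonus of an unplayed move diverges, so both root moves are tried infinitely often. Successive visits to the matrix game follow the model of Section 2. Choose an open interval $J$ with closure in $(v_-,z)$ if $z<v$, and in $(z,v_+)$ otherwise. By Corollary 2, with positive probability the average payoff from entering eventually stays in $J$. On that event, the average of the correct move eventually trails that of the wrong move by a fixed amount. The correct move is then selected only when its bonus is at least that amount, which happens $O(\log t)$ times in $t$ rounds. ∎

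For example, let $a_{11}=a_{22}=0.99$ and $a_{12}=a_{21}=0.01$, so that $v=0.5$. The search can permanently prefer a sure payoff of $0.02$ to this game. It can also permanently prefer the game to a sure payoff of $0.98$.

## 6 Conclusion

Noise and random tie-breaking do not make decoupled UCB a consistent solver. With Gaussian or win–lose payoffs, its value estimate is almost surely consistent only in matrix games that can be solved without mixing.

Some questions remain. We prove almost sure failure for $2\times2$ games with smooth noise. For larger games and for discrete noise we prove failure with positive probability, without a useful lower bound on that probability. We do not study the convergence of frequencies when a pure saddle point exists. Our results also do not cover modified rules that randomize among all actions within a fixed distance of the best index.

## Appendix A: Preliminaries

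Every statement about Row has a mirror image for Column, obtained by replacing $A$ with $-A^\top$. Put $b_t=\sqrt{(\log t)/t}$ and $u(t)=\max_iU_i(t)$. We use three facts, valid once every action has been tried.

First, summing the definition of the indices gives

$$
t\bar R_t\le\sum_iN_i(t)U_i(t)\le t(\bar R_t+c\sqrt m\,b_t).\tag{1}
$$

In particular, $u(t)\ge\bar R_t$.

Second, suppose row $i$ is played $l$ times in rounds $s+1,\dots,t$, with total payoff $W$. Since $N_i(t)\log t$ is nondecreasing, for every real $y$,

$$
N_i(t)(U_i(t)-y)\ge N_i(s)(U_i(s)-y)+W-ly.\tag{2}
$$

Third, if row $i$ is not played in those rounds, its index rises by

$$
\lambda_i(s,t)=c\,\frac{\sqrt{\log t}-\sqrt{\log s}}{\sqrt{N_i(s)}}.\tag{3}
$$

**Lemma 1.** *For any set $\mathcal I$ of at least two rows, the second-largest index in $\mathcal I$ rises between times $s$ and $t$ by at most $\max_{i\in\mathcal I}\lambda_i(s,t)$.*

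*Proof.* In each round at most one member of $\mathcal I$ is played, and it has the largest index in $\mathcal I$. Thus the second-largest index rises by at most the largest one-round increase (3) in $\mathcal I$. Sum over rounds, using that counts are nondecreasing. ∎

**Lemma 2.** *Fix $\varepsilon>0$. With probability tending to one as $K\to\infty$, all cells and all $k,l\ge0$ satisfy*

$$
\Big|\sum_{r=k+1}^{k+l}(Z_{ij}(r)-a_{ij})\Big|\le\varepsilon l+K\log(k+2).\tag{4}
$$

*Proof.* Fix a cell and $k$. Apply the maximal inequality to the exponential supermartingales with parameters $\pm2\varepsilon/\sigma^2$. The probability that (4) fails for some $l$ is at most $2(k+2)^{-2\varepsilon K/\sigma^2}$. Sum over $k$ and over cells. ∎

Hence (4) holds almost surely for some random $K$, and $R_t=O(\log t)$.

**Proof of Proposition 1.** Fix $\varepsilon>0$, put $y=v_--\varepsilon$, and let row $i^*$ attain $v_-$. By (4), for large $t$,

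$$
N_{i^*}(t)(U_{i^*}(t)-y)\ge c\sqrt{\log t}-nK\log2\ge0.
$$

So every row played late has index at least $y$ when it is chosen. Applying (2) from just before the last play of row $i$ gives $N_i(t)(U_i(t)-y)\ge-O(\log t)$. The same bound is immediate for a row played finitely often. Summing over $i$ and using (1) gives $\liminf\bar R_t\ge y$. Let $\varepsilon\downarrow0$, and argue symmetrically for Column. ∎

## Appendix B: Proofs for Section 3

Fix $x\in(v_-,v_+)$ and let $E=\{\bar R_t\to x\}$. Pathwise estimates below hold almost surely on $E$, and their implied constants may depend on the path. Constants denoted by $C$ are deterministic.

**Proof of Proposition 2.** Suppose row $i$ has been played at least twice by time $t$, most recently in round $s+1$. Then $U_i(s)\ge\bar R_s$, so (2) gives

$$
N_i(t)(U_i(t)-x)\ge-s|\bar R_s-x|-O(\log t)\ge-o(t).
$$

The bound is immediate for a row played only once. By (1), these two quantities sum to $o(t)$, so each is $o(t)$. Therefore $S_i(t)-xN_i(t)=o(t)$, and the same holds for columns.

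Let $N_{ij}(t)$ count the plays of cell $(i,j)$. By the strong law of large numbers,

$$
\sum_jN_{ij}(t)(a_{ij}-x)=o(t),\qquad\sum_iN_{ij}(t)(a_{ij}-x)=o(t).\tag{5}
$$

So far we have not used $x\in(v_-,v_+)$. By (5), the four numbers $N_{ij}(t)|a_{ij}-x|$ differ by $o(t)$, which proves the proposition. ∎

We need one lemma about the overshoots that occur when a player switches. Let $F_+$ and $F_-$ be sub-Gaussian laws with bounded densities and negative means. Consider the chain started at $X_0=y$ whose next increment has law $F_+$ when $X_l>0$ and law $F_-$ otherwise. Put

$$
Y(\ell)=\sum_{l=1}^{\ell}|X_l|\,\mathbf 1\{X_{l-1}X_l<0\}.
$$

**Lemma 3.** *There are $\alpha,\kappa,C\in(0,\infty)$ such that, for all $y>0$ and $\ell\ge1$,*

$$
\mathbb E_yY(\infty)^2\le C,\qquad|\mathbb E_yY(\ell)-\alpha|\le Ce^{-\kappa y}+Ce^{Cy-\kappa\ell}.
$$

*Proof.* Choose $\theta,\kappa_0>0$ so that both moment generating functions are at most $e^{-\kappa_0}$ at $\theta$. Then $\mathbb P_y(X_l>0)\le e^{\theta y-\kappa_0l}$ for every real $y$. The $l$-th term of $Y$ is at most $|X_l-X_{l-1}|\mathbf 1\{\max(X_{l-1},X_l)>0\}$. By Hölder's inequality, its $L^2$ norm is at most $Ce^{(\theta y-\kappa_0l)/4}$. This gives the required bound on $\mathbb E_y[Y(\infty)-Y(\ell)]$. It also bounds $\mathbb E_yY(\infty)^2$ uniformly over $y\le0$.

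For $y>0$, let $-\zeta_y$ be the first nonpositive position. Then $\zeta_y$ is the residual lifetime at $y$ of the renewal process formed by the descending ladder heights of the $F_+$-walk. A ladder height has a density. The probability that it exceeds $z$ is at most $F_+((-\infty,-z))$ times the mean ladder epoch, which is finite. So it has an exponential moment.

For a renewal process whose increments have a density and an exponential moment, the residual lifetimes have uniformly bounded second moments. Their laws converge in total variation, at an exponential rate, to a law on $(0,\infty)$ (Asmussen, 2003, Section VII.2).

The strong Markov property now bounds $\mathbb E_yY(\infty)^2$. It also gives $\mathbb E_yY(\infty)=\mathbb E\psi(\zeta_y)$, where $\psi(z)=z+\mathbb E_{-z}Y(\infty)\in[z,z+C]$. By the Cauchy–Schwarz inequality, this expectation converges exponentially fast to a positive limit $\alpha$. ∎

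**Proof of Theorem 1.** Let $\pi$ and $\pi'$ be the row and column marginals of $\mu(x)$. By Proposition 2 and its proof, on $E$ all counts grow linearly and all four indices tend to $x$. Define

$$
D_t=t(U_1(t)-U_2(t)),\qquad D'_t=t(L_2(t)-L_1(t)).
$$

Almost surely these are nonzero for all $t\ge2$. Each player chooses action 1 exactly when its variable is positive. Define the *overshoots*

$$
\omega_t=|D_t|\mathbf 1\{D_{t-1}D_t<0\},\qquad\omega'_t=|D'_t|\mathbf 1\{D'_{t-1}D'_t<0\}\qquad(t\ge3).
$$

*Step 1: the floor and the ceiling.* Let $f_t=\min_iU_i(t)$ and $g_t=\max_jL_j(t)$. By (3),

$$
f_t-f_{t-1}=-\omega_t/t+O\big(t^{-3/2}(\log t)^{-1/2}\big).
$$

Summing this identity and its mirror image gives

$$
f_T-x=\sum_{t>T}\frac{\omega_t}{t}+o(T^{-1/2}),\qquad x-g_T=\sum_{t>T}\frac{\omega'_t}{t}+o(T^{-1/2}).\tag{6}
$$

In particular, $f_t\ge x-O(b_t)$ and $g_t\le x+O(b_t)$. By (1) and its mirror image, $f_t\le\bar R_t+O(b_t)$ and $\bar R_t\le g_t+O(b_t)$. So $f_t$, $g_t$ and $\bar R_t$ all equal $x+O(b_t)$. Since counts are linear, (1) shows that all four indices do too.

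Using the law of the iterated logarithm, we may now replace $o(t)$ by $O(tb_t)$ in (5). Thus $N_{ij}(t)/t=\mu_{ij}(x)+O(b_t)$.

*Step 2: the motion of the index differences.* If cell $(i,j)$ is played in round $t+1$, Step 1 and the update formula for a sample mean give

$$
\begin{aligned}
D_{t+1}-D_t&=(-1)^{i+1}(R_{t+1}-x)/\pi_i+O(b_t\log t),\\
D'_{t+1}-D'_t&=(-1)^{j}(R_{t+1}-x)/\pi'_j+O(b_t\log t).
\end{aligned}\tag{7}
$$

Both increments are $O(\log t)$. Recall that $a_{11},a_{22}>x>a_{12},a_{21}$. Combining (7) with (4) for small $\varepsilon$, we obtain $\gamma>0$ with the following property for large $s$ and all $l\le s$.

> **Drift property.** If Column keeps one action in rounds $s+1,\dots,s+l$, then $D$ moves by at least $\gamma l-O(\log s)$, upward for column 1 and downward for column 2. If Row keeps one action, then $D'$ moves by at least $\gamma l-O(\log s)$, downward for row 1 and upward for row 2.

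Measure the distance from the origin by

$$
G_t=\max(\pi_1D_t,-\pi_2D_t)+\max(\pi'_1D'_t,-\pi'_2D'_t).
$$

Up to the errors in (7), the first term changes by $R_{t+1}-x+\omega_{t+1}$, because $\pi_1+\pi_2=1$. The second changes by $-(R_{t+1}-x)+\omega'_{t+1}$. Hence

$$
G_{t+1}-G_t=\omega_{t+1}+\omega'_{t+1}+O(b_t\log t).\tag{8}
$$

Step 1 gives $G_t=O(tb_t)$, and therefore

$$
\sum_{s\le t}(\omega_s+\omega'_s)=O(t^{0.51}).\tag{9}
$$

*Step 3: $G_t\ge t^{0.1}$ for all large $t$.* Consider the last $\lfloor t^{0.45}\rfloor$ rounds up to time $t$. Given the past, each of $D_s$ and $D'_s$ is an affine function of $R_s$ with slope at least one in absolute value. Payoff densities are bounded. So the number of these rounds with $\min(|D_s|,|D'_s|)\le t^{-0.2}$ is stochastically dominated by a binomial variable with mean at most $Ct^{0.25}$. By Chernoff's bound and the Borel–Cantelli lemma, this number is at most $t^{0.3}$ for all large $t$.

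Suppose that $G_t<t^{0.1}$. The errors in (8) sum to $o(1)$ over these rounds. Thus $G\le t^{0.1}+1$ throughout them, and their overshoots sum to at most $t^{0.1}+1$.

By the drift property, no cell is played more than $O(t^{0.1})$ times in succession during these rounds. So at least a constant times $t^{0.35}$ of them contain a sign change. All but $t^{0.3}$ of those have an overshoot above $t^{-0.2}$. The overshoots then sum to at least a constant times $t^{0.15}$, a contradiction for large $t$.

*Step 4: the overshoots balance.* Put $r_t=t^{0.05}$ and define four *gates*, numbered cyclically:

1. $D_t\in[r_t/2,r_t]$ and $D'_t<0$;
2. $-D'_t\in[r_t/2,r_t]$ and $D_t<0$;
3. $-D_t\in[r_t/2,r_t]$ and $D'_t>0$;
4. $D'_t\in[r_t/2,r_t]$ and $D_t>0$.

Let $\tau_1$ be the first time $t\ge2$ at gate 1. Put $\ell_k=\lceil\tau_k^{0.07}\rceil$, and let $\tau_{k+1}$ be the first time $t\ge\tau_k+\ell_k$ at the next gate. The $k$-th *passage* consists of rounds $\tau_k+1,\dots,\tau_k+\ell_k$.

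Suppose that $|D_s|\le r_s$ and $D'_s<0$ at a late time $s$. By Step 3, $D'_s\le-s^{0.1}/2$. So $D'$ stays below gate 2, and Column plays 2, for the next $\lceil s^{0.07}\rceil$ rounds. By the drift property, $D$ is negative at the end of these rounds and remains negative while Column plays 2, up to time $2s$. Row therefore plays 2, and $D'$ drifts upward. Its steps are $O(\log s)$, so it enters gate 2 before changing sign. This takes $O(sb_s)=o(s)$ rounds.

The same argument applies at the other gates. Sign changes occur infinitely often, and each late one provides a starting time for the argument. Consequently, on $E$ all $\tau_k$ are finite and all late sign changes occur within passages. Late odd passages contain only Row's sign changes, and late even passages only Column's. Let $\hat Y_k$ be the sum of the overshoots in passage $k$.

We compare each passage with the chain of Lemma 3. At gate 1, start the chain at $D_{\tau_k}$, and let $F_+$ and $F_-$ be the laws of $(Z_{12}-x)/\pi_1$ and $-(Z_{22}-x)/\pi_2$. At step $l\le\ell_k$, use the actual payoff $R_{\tau_k+l}$ if the cell that the chain requires is the cell played in that round. Otherwise use an independent draw. At the other gates, use the corresponding chain for $-D'$, $-D$ or $D'$.

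This construction is defined whenever $\tau_k<\infty$, without reference to $E$. Let $\mathcal F_k$ contain the seed and the history up to $\tau_k$, including the extra draws. Given $\mathcal F_k$, the chain has the law in Lemma 3. Its overshoot sum $Y_k=Y(\ell_k)$ is $\mathcal F_{k+1}$-measurable, and

$$
|\mathbb E[Y_k\mid\mathcal F_k]-\alpha_k|\le C\tau_k^{-2},\qquad\mathbb E[Y_k^2\mid\mathcal F_k]\le C.
$$

Here the constants $\alpha_k>0$ are deterministic and have period four.

Let $B_k$ be the event that $|X_l|\le\tau_k^{-0.4}$ for some $1\le l\le\ell_k$. Bounded densities give $\mathbb P(B_k\mid\mathcal F_k)\le C\tau_k^{-0.33}$. On $E\setminus B_k$, for large $k$, induction on $l$ using (7) shows that the chain and the actual variable have the same sign and differ by at most $\tau_k^{-0.42}$. On $E$ we also have $\hat Y_k\le\tau_k^{0.08}$ for large $k$. Hence, eventually on $E$,

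$$
|\hat Y_k-Y_k|\le\Delta_k:=\tau_k^{-0.3}+(\tau_k^{0.08}+Y_k)\mathbf 1_{B_k}.
$$

Set $Y_k=\alpha_k$ and $\Delta_k=0$ if $\tau_k=\infty$. Since $\tau_k\ge k$, the Cauchy–Schwarz inequality gives $\mathbb E\Delta_k\le Ck^{-0.16}$. So $\sum_kk^{-0.9}\Delta_k<\infty$ almost surely.

The martingale $\sum_kk^{-0.9}(Y_k-\mathbb E[Y_k\mid\mathcal F_k])$ is bounded in $L^2$, also when restricted to odd or to even $k$. By Kronecker's lemma, the sums of $\hat Y_h-\alpha_h$ over odd $h\le k$ and over even $h\le k$ are both $o(k^{0.9})$ on $E$.

Put $\alpha=\alpha_1+\alpha_3$ and $\alpha'=\alpha_2+\alpha_4$. If $k(t)$ passages have begun by time $t$, then

$$
\sum_{s\le t}\omega_s=\frac\alpha4k(t)+O\big(k(t)^{0.9}+t^{0.08}\big),
$$

and the same holds for $\omega'$ with $\alpha'$. By (9), $k(t)=O(t^{0.51})$. Therefore

$$
\sum_{s\le t}(\alpha'\omega_s-\alpha\omega'_s)=O(t^{0.46}).
$$

Summation by parts gives $\sum_{t>T}(\alpha'\omega_t-\alpha\omega'_t)/t=O(T^{-0.54})$. By (6), the statistic $V_T=(\alpha'f_T+\alpha g_T)/(\alpha+\alpha')$ satisfies

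$$
\sqrt T\,(V_T-x)\to0\quad\text{almost surely on }E.\tag{10}
$$

*Step 5: shifting the payoffs.* Work on the product space of the seed and the payoffs $Z_{ij}(k)$. Let $\Theta_T$ add $T^{-1/2}$ to the first $T$ payoffs of every cell. It changes no action in the first $T$ rounds, so

$$
V_T\circ\Theta_T=V_T+T^{-1/2}.
$$

For an absolutely continuous density with finite Fisher information, the laws of $T$ independent observations shifted by $T^{-1/2}$ are contiguous to the unshifted laws (Lehmann and Romano, 2005, Sections 12.2–12.3). Applied to the four cells, this says that $\mathbb P(H_T)\to0$ implies $\mathbb P(\Theta_T^{-1}H_T)\to0$ for any events $H_T$.

Take $H_T=E\cap\{|V_T-x|\ge\frac12T^{-1/2}\}$. By (10), $\mathbb P(H_T)\to0$. Since $E\cap\Theta_T^{-1}E\subset H_T\cup\Theta_T^{-1}H_T$, we conclude that

$$
\mathbb P(E\cap\Theta_T^{-1}E)\to0.\tag{11}
$$

On the other hand, suppose an event $E'$ depends only on the seed and finitely many payoffs. Continuity of translations in $L^1$ gives $\mathbb P(E'\triangle\Theta_T^{-1}E')\to0$. Choose events $E_T$ of this kind with $\mathbb P(E\triangle E_T)\to0$, changing so slowly with $T$ that $\mathbb P(E_T\triangle\Theta_T^{-1}E_T)\to0$. Contiguity gives $\mathbb P(\Theta_T^{-1}(E\triangle E_T))\to0$. Hence $\mathbb P(E\triangle\Theta_T^{-1}E)\to0$. Together with (11), this proves $\mathbb P(E)=0$. ∎

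**Proof of Corollary 1.** Suppose that $\operatorname{Gap}(t)\to0$. Then $(p_t,q_t)\to(p^*,q^*)$, so all counts grow linearly. The floor $f_t$ is bounded, and its increases are summable by Lemma 1. It therefore converges to some possibly random $x$.

Fix $\varepsilon>0$. For large $t$, both rows are played between $t$ and $(1+\varepsilon)t$. At a switching time $s$ in that interval, the row indices differ by $o(1)$, so (1) gives $\bar R_s=x+o(1)$. The strong law gives $|\bar R_t-\bar R_s|\le C\varepsilon+o(1)$. Thus $\bar R_t\to x$, and the pathwise argument for (5) applies.

Any limit point of the cell frequencies has the form $p_i^*q_j^*+(-1)^{i+j}z$ for some real $z$. Put $\rho=a_{11}+a_{22}-a_{12}-a_{21}$. Then $a_{11}-a_{12}=\rho p_2^*$ and $a_{22}-a_{21}=\rho p_1^*$. The row equations in (5) become

$$
p_1^*(x-v)=z\rho p_2^*,\qquad p_2^*(x-v)=z\rho p_1^*.
$$

If $x\ne v$, these force $p_1^*=p_2^*$. The column equations likewise force $q_1^*=q_2^*$. This case is excluded, so $x=v$. By Theorem 1, that event has probability zero. ∎

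## Appendix C: Proof of Theorem 2

Let $d=g-f$, and let $\gamma>0$ be the distance from $[f,g]$ to the entries of $A$. We may assume $\eta\le\min(d/20,\gamma/4)$. Put $\varepsilon=\gamma/4$, and fix $K$ so that (4) holds with probability at least $1/2$.

### C.1 Placing the Floor and the Ceiling

**Lemma 4.** *For every $n_0$ there is a time $t_0$ at which, with positive probability, all of the following hold:*

- *Every action has been played at least $n_0$ times, and $\bar R_{t_0}\ge g$.*
- *Every column index lies in $[g,g+\eta/2]$.*
- *Every row index is at least $f-\eta/2$, and the second-largest is at most $f+\eta/2$.*

*Proof.* By A3, there is $H>\max(|v_-|,|v_+|)$ such that every cell gives positive probability to *low* payoffs in $[-H,v_-]$ and to *high* payoffs in $[v_+,H]$. We prescribe a high or low payoff in each round as a function of the history. The prescription depends on a large integer $T$ and lasts $O(T)$ rounds, so it is followed with positive probability. All estimates are uniform over the payoffs within these ranges and over the seed.

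*First stage.* Let $x=(f+g)/2$. Prescribe a high payoff when $\bar R_t<x$ and a low one otherwise, so that $t|\bar R_t-x|\le2H$. Stop at the first time $s$ when the cell about to be played has already been played $T$ times. Then $T\le s\le mnT$.

Row's leader at time $s$ has index at most $H+o(1)$. Every row must therefore have been played at least a constant times $\log T$ times. Applying (2) from just before the last play of row $i$, when its index was at least the average payoff, gives $N_i(s)(U_i(s)-x)\ge-4H$. By (1), these quantities sum to $o(T)$. The leader has count at least $T$, so its index is at most $x+o(1)$. Hence all row indices are $x+o(1)$. The same holds for columns.

*Second stage.* Prescribe low payoffs until $u(t)\le f$. Each row played in this stage has index above $f$ when chosen. By (2), $N_i(t)(U_i(t)-f)\ge-2H$ for all rows throughout the stage. Thus (1) gives

$$
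-2Hm-c\sqrt{mt\log t}\le t(\bar R_t-f)\le O(T)-(t-s)(f-v_-).
$$

So the stage ends by time $O(T)$, with all row indices in $[f-o(1),f]$. By the mirror image of (2), all column indices are still at most $x+o(1)<g$.

*Third stage.* Prescribe high payoffs until $\min_jL_j(t)\ge g$. By the mirror argument, this stage ends by time $O(T)$, with all column indices in $[g,g+o(1)]$. At that time $\bar R_t\ge\min_jL_j(t)\ge g$. Row indices remain at least $f-o(1)$ by (2). The second-largest is at most $f+o(1)$ by Lemma 1.

Take $T$ large, and let $t_0$ be an ending time that has positive probability. ∎

Condition on the event in Lemma 4. The payoffs not yet used are independent of it and have their original laws. With conditional probability at least $1/2$, they satisfy (4) after renumbering. We work on this event, and the rest of the proof is deterministic. We take $n_0$ large; no constant below depends on $n_0$ or $t_0$.

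### C.2 One Phase

Define times $t_0<t_1<\cdots$ as follows.

- For even $k$, let $t_{k+1}$ be the first time after $t_k$ with $\bar R_t\le f+d/3$.
- For odd $k$, let $t_{k+1}$ be the first time after $t_k$ with $\bar R_t\ge g-d/3$.

*Phase $k$* consists of rounds $t_k+1,\dots,t_{k+1}$. We will show that all phases are finite and that the following bounds always hold:

$$
\begin{aligned}
&\min_iU_i(t)\ge f-\eta,&&\text{second-largest row index}\le f+\eta,\\
&\max_jL_j(t)\le g+\eta,&&\text{second-smallest column index}\ge g-\eta.
\end{aligned}\tag{12}
$$

Fix an integer $\Lambda\ge3[2+(m+n)(1+8d/\gamma)]$.

**Lemma 5.** *There is $\delta\in(0,1)$ such that the following statements hold for odd $k$, and their mirror images hold for even $k$.*

*(a) If $t\le t_{k+1}$ and (12) holds at times $t_k,\dots,t-1$, then Column plays a single action $j$ in rounds $t_k+1,\dots,t$.*

*(b) If (12) holds from $t_k$ through $\min(t_{k+1},\Lambda t_k)$, then $t_{k+1}\le\Lambda t_k$. Moreover, Row's leader $w_k$ at time $t_{k+1}$ satisfies $a_{w_kj}>g$, and it is played at least $\delta t_{k+1}$ times in the phase.*

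*Proof.* (a) At each time considered, $\min_jL_j\le\bar R<g-d/3$, while all other column indices are at least $g-\eta$. An unplayed index moves by less than $\eta$ in one round. So the leader cannot change.

(b) Write $s=t_k$ and $y=f-\eta$. By (12), the numbers $N_i(s)(U_i(s)-y)$ are nonnegative. By (1), their sum is at most $s(d/3+2\eta)$. Hence

$$
S_i(s)-yN_i(s)\le s(d/3+2\eta)\quad\text{for all }i.\tag{13}
$$

Suppose that $t=\Lambda s<t_{k+1}$. Let row $i$ be played $l_i$ times in rounds $s+1,\dots,t$, with total payoff $W_i$. By (12) at time $t$ and (13),

$$
W_i-yl_i\ge-c\sqrt{t\log t}-s(d/3+2\eta)\ge-ds.
$$

If $a_{ij}<f$, then (4) also gives $W_i-yl_i\le-\gamma l_i/2+ds$. Thus $l_i\le4ds/\gamma$, and $W_i-gl_i\ge-ds(1+8d/\gamma)$. If $a_{ij}>g$, then (4) gives $W_i-gl_i\ge-ds$ directly. Finally, (1) and (12) give $s(\bar R_s-g)\ge-2ds$. Adding these bounds,

$$
t(\bar R_t-g)\ge-ds\,[2+m(1+8d/\gamma)]\ge-dt/3.
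$$

This contradicts $t<t_{k+1}$.

Now take $t=t_{k+1}$ and $w=w_k$. By (1), $\sum_iN_i(t)(U_i(t)-y)\ge t(2d/3+\eta)$. Rows other than $w$ contribute at most $2\eta t$, and the bonus of $w$ contributes at most $\eta t$. So $S_w(t)-yN_w(t)\ge t(2d/3-2\eta)$. By (13), this quantity has increased during the phase by at least $t(d/3-4\eta)\ge dt/8$.

If $w$ was played $l$ times in the phase, (4) therefore gives $(a_{wj}+\varepsilon-y)\,l\ge dt/10$. This rules out $a_{wj}\le f-\gamma$, so $a_{wj}>g$. It also gives $l\ge\delta t$ for a constant $\delta>0$. ∎

### C.3 All Phases

Call a phase *regular* if it is finite and (12) holds throughout it, including at both endpoints. Suppose that phases $0,\dots,k-1$ are regular. We show that phase $k$ is regular too. Call $w_l$ the *winner* of phase $l<k$. It is a row for odd $l$ and a column for even $l$.

*Step 1: the winners' counts.* A player's consecutive winners differ. Indeed, for odd $l$, Row plays $w_l$ throughout phase $l+1$. Lemma 5 then gives $a_{w_lw_{l+1}}<f$ and $a_{w_{l+2}w_{l+1}}>g$. In the same way, $w_1$ differs from Row's leader at $t_0$.

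Put $\nu_l=n_0$ if $w_l$ has won no earlier phase. Otherwise put $\nu_l=\delta t_{l'+1}$, where $l'\le l-4$ is its most recent earlier win. From time $t_{\max(l-2,0)}$ on, the count of $w_l$ is at least $\nu_l$.

Lemma 5 gives $t_{l+1}\ge t_l/(1-\delta)$, and each $l'$ is used for at most one $l$. With $e_l=\nu_l^{-1/2}$, it follows that

$$
\sum_{l<k}e_l\le\frac{m+n}{\sqrt{n_0}}+\frac1{\sqrt{\delta n_0}}\sum_{l'\ge0}(1-\delta)^{l'/2}=O(n_0^{-1/2}).\tag{14}
$$

Suppose, for a contradiction, that (12) first fails at a time $t^*\in(t_k,\min(t_{k+1},\Lambda t_k)]$. Lemma 5(a) still applies through round $t^*$.

*Step 2: row indices cannot fall far.* Let $h(t)$ be the minimum of $f-\eta/2$ and the values $u(s)$ for $t_0\le s<t$. Then

$$
U_i(t)\ge h(t)-N_i(t)^{-1/2}\quad\text{for all }i\text{ and all }t\ge t_0.\tag{15}
$$

This is clear for a row not played since $t_0$. For any other row, apply (2) with $y=h(t)\le f$ from just before its last play. By (4), the payoff in that round was at least $-C\log N_i(t)$, which gives (15) for large $n_0$.

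The function $h$ does not decrease during an even phase, because $u\ge\bar R>f$ before each of its rounds. In an odd phase $l\le k$, let $j$ be Column's fixed action. Since $g<v_+$, there is a row $i$ with $a_{ij}>g$. For any such row, (2), (4) and (15) give

$$
N_i(t)\big(U_i(t)-h(t_l)\big)\ge-\sqrt{N_i(t_l)}-K\log(N_i(t_l)+2)\ge-2\sqrt{N_i(t_l)}
$$

for $t_l\le t\le\min(t_{l+1},t^*)$. So $h$ falls by at most $2N_i(t_l)^{-1/2}$ over these times.

For $l<k$, take $i=w_l$, which bounds the fall by $2e_l$. For $l=k$, use $N_i\ge n_0$. By (14) and (15),

$$
\min_iU_i(t^*)\ge f-\eta/2-O(n_0^{-1/2}).\tag{16}
$$

*Step 3: the second-largest row index cannot rise far.* By (3), $\lambda_i(s,t)\le CN_i(s)^{-1/2}$ whenever $t\le\Lambda^3s$. For odd $l<k$, let $s_l+1$ be the first round of phase $l$ in which $w_l$ is played. Then $u(s_l)=U_{w_l}(s_l)$.

Suppose $l+2<k$, and apply Lemma 1 to the pair $\{w_l,w_{l+2}\}$ between times $s_l$ and $t_{l+1}$. At $s_l$, both indices are at most $u(s_l)$. At $t_{l+1}$, the smaller one belongs to $w_{l+2}$, since $w_l$ leads. Row $w_{l+2}$ is then unplayed until round $s_{l+2}+1$. Therefore

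$$
u(s_{l+2})\le u(s_l)+C(e_l+e_{l+2}).
$$

Row $w_1$ is not the leader at $t_0$ and is unplayed until round $s_1+1$. So $u(s_1)\le f+\eta/2+Ce_1$. By (14),

$$
u(s_l)\le f+\eta/2+O(n_0^{-1/2})\quad\text{for all odd }l<k.\tag{17}
$$

Let $s=s_l$ for the last odd $l<k$, or $s=t_0$ if there is none. Then $t^*\le\Lambda^3s$. Lemma 1, applied to all rows, shows that the second-largest row index at $t^*$ is at most $f+\eta/2+O(n_0^{-1/2})$.

*Step 4: closing the induction.* For large $n_0$, this bound and (16) give Row's half of (12) at $t^*$. Column's half follows by the mirror argument. Its recursion starts from $L_{w_0}(s_0)\ge g-Ce_0$, which holds because all column indices at $t_0$ are at least $g$.

This contradicts the choice of $t^*$. By Lemma 5(b), phase $k$ is regular. Hence all phases are regular.

### C.4 Payoffs and Frequencies

By (1) and (12), $\liminf\bar R_t\ge f-\eta$. By (17), $\bar R_{s_l}\le u(s_l)\le f+\eta$ for every odd $l$. Thus $|\liminf\bar R_t-f|\le\eta$. Symmetrically, $|\limsup\bar R_t-g|\le\eta$.

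Finally, suppose that $\operatorname{Gap}(t)\to0$. For all $s$ and $t$,

$$
v-\operatorname{Gap}(s)\le p_s^\top Aq_t\le v+\operatorname{Gap}(t).
$$

Put $\kappa_k=t_k/t_{k+1}\le1-\delta$. The action frequencies within phase $k$ are

$$
\hat p_k=\frac{p_{t_{k+1}}-\kappa_kp_{t_k}}{1-\kappa_k},\qquad\hat q_k=\frac{q_{t_{k+1}}-\kappa_kq_{t_k}}{1-\kappa_k}.
$$

By bilinearity, $\hat p_k^\top A\hat q_k\to v$. One player's action is constant in each phase, and the phase has length at least $\delta t_{k+1}$. So by the strong law, the average payoff within phase $k$ is $\hat p_k^\top A\hat q_k+o(1)$, which tends to $v$.

By the definition of the phases, that average is at least $g-d/3$ for odd $k$ and at most $f+d/3$ for even $k$. Since $f+d/3<g-d/3$, this is impossible. Therefore $\limsup\operatorname{Gap}(t)>0$. ∎
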